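\documentclass[aps,prl,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RK}{\mathcal{R}_K}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Kaon Distribution Amplitude from Timelike Form Factors\\ at Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extract the skewness of the kaon leading-twist distribution amplitude (DA) from the ratio of neutral-to-charged kaon electromagnetic form factors, at next-to-next-to-leading order in quantum chromodynamics (QCD) and at the timelike momenta of the experiment. No profile is fitted. We assume that at $\zeta=2$ GeV the DA is an arbitrary function of the valence invariant mass, and prove that its odd Gegenbauer moments are then tied to the even ones by a single parameter. For single-peaked profiles we also derive sharp inequalities. They imply the sum rule $\av{\xi}\simeq(1-3\av{\xi^2})\av{1/x-1/\bar x}/4$, where $\xi=1-2x$ and $\bar x=1-x$. Combined with lattice values of the even moments, the BESIII measurement yields $\av{\xi}_K=0.047(8)$. The error includes the perturbative uncertainty but not power corrections. This result removes about $70\%$ of the gap between the leading-order extraction, $0.082(7)$, and lattice QCD.
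\end{abstract}

\maketitle

\noindent
\emph{Introduction.--}
The BESIII Collaboration has measured the ratio of neutral-to-charged kaon electromagnetic form factors (EMFFs) in $e^+e^-$ annihilation, finding $\RK=0.21\pm0.01$ for $12<s<25$ GeV$^2$~\cite{BESIII}. Since the $d$ and $s$ quarks have equal charges, a nonzero ratio signals $SU_F(3)$ flavor symmetry breaking. In the hard-scattering formulae (HSF) of QCD~\cite{ERBL}, this breaking enters through the skewness of the distribution amplitude (DA). Chang, Liu, Raya and Sultan~\cite{CLRS} used this link to extract the DA from the data. With the leading-order (LO) spacelike HSF and a two-parameter profile, they obtained $\av{\xi}=0.082(7)$ at $\zeta_2=2$ GeV, and anticipated that higher orders would lower it. The hard kernel is known at next-to-leading order (NLO)~\cite{NLO} and next-to-next-to-leading order (NNLO)~\cite{ChenPi,Ji}, and has been used to predict the kaon EMFFs from lattice moments~\cite{ChenK,LPC26}. Timelike predictions also exist in $k_T$ factorization~\cite{Chai} and from continuum methods~\cite{Binosi}. To our knowledge, the skewness has not been extracted from $\RK$ beyond LO.

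The question matters because the skewness shows how much of the strange--light mass difference survives dynamical chiral symmetry breaking~\cite{Raya}. Lattice QCD (lQCD) calculations with local operators now agree on $\av{\xi}\simeq0.031(2)$~\cite{RQCD,LPC26}, and recent continuum results range from $0.020$ to $0.035$~\cite{fRG,Cui}. The empirical value lies seven standard deviations above the lattice one. The cause could be the LO kernel, the chosen profile, or physics beyond leading twist.

To separate these effects, we build on the strategy of Ref.~\cite{CLRS} and:
\begin{itemize}
\item Invert the HSF at NNLO, keeping the complex timelike kernel and estimating the perturbative error.
\item Replace the two-parameter profile with an arbitrary function of the valence invariant mass.
\item Derive exact relations among the moments of all such DAs, which reduce the extraction to one algebraic equation.
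\item Examine how far omitted contributions could move the result.
\end{itemize}
All numbers below follow by direct arithmetic from the quoted inputs.

\medskip\noindent
\emph{Ratio of neutral-to-charged kaon form factors.--}
We assume isospin symmetry and let $x$ be the momentum fraction of the light quark $l$. The DA is expanded as
\begin{equation}
\varphi(x;\zeta_2)=6x\bar x\sum_{n\ge0}a_nC_n^{3/2}(\xi)\,,\qquad a_0=1\,,
\end{equation}
so that $\av{\xi}=\frac35a_1$ and $\av{\xi^2}=\frac15+\frac{12}{35}a_2$. At leading twist, the HSF read~\cite{ChenK}
\begin{gather}
Q^2F_K=\frac{16\pi}{9}\alpha_sf_K^2\Big(e_l\,\cF_l+\frac13\cF_s\Big)\,,\label{eq:HSF}\\
\cF_s=\sum_{m,n}T_{mn}a_ma_n\,,\quad
\cF_l=\sum_{m,n}(-1)^{m+n}T_{mn}a_ma_n\,.\nonumber
\end{gather}
Here $f_K\approx0.11$ GeV, and $e_l=\frac23$ for $K^+$ and $-\frac13$ for $K^0$. Therefore
\begin{equation}\label{eq:R}
\RK=\frac{|F_{K^0}|}{|F_{K^+}|}=\frac{|\cF_s-\cF_l|}{|2\cF_l+\cF_s|}\,.
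\end{equation}
The matrix $T$ is symmetric. With the renormalization and factorization scales both equal to $\mu$, and $\hat\alpha=\alpha_s(\mu)/\pi$,
\begin{equation}\label{eq:T}
T_{mn}=9+\hat\alpha\,(c_1L+c_2)+\hat\alpha^2(d_1L^2+d_2L+d_3)\,,
\end{equation}
where\footnote{The sign of $L$ is fixed by renormalization-group invariance. For $m=n=0$, Eq.~\eqref{eq:T} then agrees with the independent calculation of Ref.~\cite{Ji}.} $L=\ln(\mu^2/Q^2)$. For timelike momenta, $L=\ln(\mu^2/s)+i\pi$. The three-flavor $\overline{\rm MS}$ coefficients of Ref.~\cite{ChenK} are listed in Table~\ref{tab:T}.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{c||c|c|c|c|c||c}
\hline
$mn$&$c_1$&$c_2$&$d_1$&$d_2$&$d_3$&$T_{mn}$\\\hline
00&20.25&59.250&45.563&302.94&514.60&$9.15+10.76i$\\
01&28.25&88.789&76.118&540.22&1018.02&$10.05+17.27i$\\
02&32.75&112.473&96.431&735.64&1498.75&$11.95+22.43i$\\
03&35.95&131.413&112.244&901.65&1933.00&$13.88+26.75i$\\
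04&38.45&147.638&125.390&1049.88&2346.49&$15.89+30.58i$\\
11&36.25&130.750&113.785&908.01&1925.92&$13.52+26.89i$\\
12&40.75&160.199&138.097&1184.52&2697.02&$17.22+34.00i$\\
13&43.95&183.855&156.755&1417.99&3398.57&$20.90+39.99i$\\
14&46.45&203.376&172.123&1619.63&4034.36&$24.35+45.14i$\\
22&45.25&192.871&164.660&1513.95&3690.60&$22.36+42.42i$\\
23&48.45&218.864&184.918&1788.70&4575.65&$27.25+49.45i$\\
24&50.95&240.181&201.536&2024.03&5371.58&$31.78+55.45i$\\
33&51.65&246.688&206.313&2096.55&5620.90&$33.23+57.31i$\\
34&54.15&269.327&223.820&2358.13&6548.85&$38.66+63.98i$\\
44&56.65&292.970&242.021&2640.85&7589.17&$44.86+71.20i$\\\hline
$\cE$&28.508&88.119&70.304&495.19&914.54&$12.25+16.57i$\\
$\cO$&23.722&81.546&69.804&538.66&1115.28&$9.04+16.42i$\\
$\cP$&18.164&72.662&62.293&546.30&1278.66&$8.18+15.61i$\\\hline
\end{tabular}
\caption{Coefficients of Eq.~\eqref{eq:T}, from Table I of Ref.~\cite{ChenK}, and the NNLO matrix at the kinematics of Eq.~\eqref{eq:kin}. The last three rows are the combinations in Eq.~\eqref{eq:ref}. Their tree-level values are $11.2225$, $6.7$ and $4$.}
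\label{tab:T}
\end{table}

We set $\mu=\zeta_2\approx\sqrt s/2$, so that no evolution is needed, and take $s=17.9$ GeV$^2$ and $\alpha_s(\zeta_2)=0.298$:
\begin{equation}\label{eq:kin}
L=-\tfrac32+i\pi\,,\qquad\hat\alpha=0.095\,.
\end{equation}
As a check, consider the two sets of lattice moments used in Ref.~\cite{ChenK}, namely $(a_1,a_2)=(0.0525,0.106)$ and $(a_1,\dots,a_4)=(0.108,0.170,0.043,0.073)$. They give $\RK=0.088$ and $0.24$. These match the upper ends of the ranges quoted there for $\sqrt s/2<\mu<\sqrt s$, which are $0.076$--$0.087$ and $0.21$--$0.24$.

The data fix only one combination of odd moments. For $a_2=7/60$ and $a_{n\ge4}=0$, the value $\RK=0.21$ requires, to good accuracy,
\begin{equation}\label{eq:general}
a_1+1.50\,a_3=0.123\,.
\end{equation}
Any extraction of $\av{\xi}$ thus needs a relation among the odd moments.

\medskip\noindent
\emph{Distribution amplitude at 2 GeV.--}
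We consider all DAs of the form
\begin{equation}\label{eq:class}
\varphi(x;\zeta_2)=G\big(1/\cM^2\big)\,,\qquad \cM^2=\frac{m_l^2}{x}+\frac{m_s^2}{\bar x}\,,
\end{equation}
where $G$ is an arbitrary bounded function and $m_{l,s}$ are effective masses. Dependence on the valence invariant mass is an old idea in light-front models~\cite{BHL}. The profile of Ref.~\cite{CLRS} is the special case $G(u)=\mathcal N\ln(1+u)$ with $m_{l,s}^2=\rho_0\mp\rho_1$. Equation~\eqref{eq:class} is our model assumption. Forms with an extra power of $x\bar x$ lie outside it, and for them only constraints like Eq.~\eqref{eq:general} apply. The relations below are consequences of Eq.~\eqref{eq:class}, and are distinct from the chiral and operator relations of Ref.~\cite{SU3}.

Introduce $v=\operatorname{artanh}\xi$ and $\eta=\frac12\ln(m_s/m_l)$. Then
\begin{equation}
\cM^2=m_l^2+m_s^2+2m_lm_s\cosh(2v-2\eta)\,.
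\end{equation}
Hence $\varphi=f(v-\eta)$ with $f$ even: flavor breaking is a rigid shift in $v$. We take $\eta>0$, the sign indicated by lQCD.

Our first result is a recursion for the moments. Let $\kappa_n=(n+1)(n+2)/(2n+3)$. Since $C_n^{3/2}=P_{n+1}'$, Legendre's equation and the identity $(2n+3)P_{n+1}=P'_{n+2}-P'_n$ give
\begin{equation}\label{eq:leg}
\partial_\xi\big[(1-\xi^2)C_n^{3/2}\big]=-\kappa_n\big(C_{n+1}^{3/2}-C_{n-1}^{3/2}\big)\,,
\end{equation}
with $C_{-1}^{3/2}=0$. Keep $f$ fixed and define the unnormalized moments
\begin{equation}
A_n(\eta)=\frac{1}{3\kappa_n}\int_{-1}^1d\xi\,f(v-\eta)\,C_n^{3/2}(\xi)\,,
\end{equation}
so that $a_n=A_n/A_0$. Use $d\xi=(1-\xi^2)dv$ and shift $v\to v+\eta$. The $\eta$ derivative then acts on $(1-\xi^2)C_n^{3/2}$ alone, and Eq.~\eqref{eq:leg} yields the exact equation
\begin{equation}\label{eq:flow}
\frac{dA_n}{d\eta}=(JA)_n:=\kappa_{n-1}A_{n-1}-\kappa_{n+1}A_{n+1}\,.
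\end{equation}
The odd moments vanish at $\eta=0$, and $J$ exchanges even and odd indices. As Taylor series, the even and odd parts of $A$ are therefore $\cosh(\eta J)A(0)$ and $\sinh(\eta J)A(0)$. Writing $e=(1,0,a_2,0,a_4,\dots)$ and $j=Je$, we obtain for every odd $k$
\begin{align}
a_k&=\eta\,j_k-\tfrac13\eta^3(J^3e)_k+O(\eta^5)\,,\label{eq:rec}\\
j_k&=\kappa_{k-1}a_{k-1}-\kappa_{k+1}a_{k+1}\,.\nonumber
\end{align}
No reference to $G$ remains. For $k=1$, with $Y=1-3\av{\xi^2}$,
\begin{equation}\label{eq:xi}
\av{\xi}=\eta Y+\eta^3\Big(\frac{8}{21}-\frac{16}{7}a_2+\frac{160}{77}a_4\Big)+O(\eta^5)\,.
\end{equation}

Our second result holds at finite $\eta$. Let $\Delta=\frac14\av{1/x-1/\bar x}$, and suppose that $G$ is nondecreasing with $G(0)=0$, so that the DA has a single peak. Then
\begin{gather}
\eta\le\Delta\le\tfrac12\sinh2\eta\,,\label{eq:b1}\\
4\av{\xi}^2\le2\av{\xi}\coth2\eta-Y\le4\av{\xi}\tanh\eta\,.\label{eq:b2}
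\end{gather}

To prove this, set $\tau=\tanh\eta$. One has $1/\cM^2\propto y(\xi)$, where
\begin{equation}
y(\xi)=\frac{1-\xi^2}{1+\tau^2-2\tau\xi}\in[0,1]\,.
\end{equation}
The DA is thus an average, with nonnegative weights, of normalized rectangles on the sets $y(\xi)>y$. Each set is an interval with ends
\begin{equation}
\xi_\pm=\tau y\pm\ell\,,\qquad\ell^2=(1-y)(1-\tau^2y)\,.
\end{equation}
For one rectangle, direct integration gives
\begin{equation}\label{eq:box}
\av{\xi}=\tau y\,,\qquad Y=(1+\tau^2)y-4\tau^2y^2\,.
\end{equation}
Moreover, $1-\xi_\pm^2=y(B\mp2\tau\ell)$, where $B=1+\tau^2-2\tau^2y$ obeys $B^2-4\tau^2\ell^2=(1-\tau^2)^2$. Consequently,
\begin{equation}
\Delta=\frac1{4\ell}\ln\frac{1-\xi_-^2}{1-\xi_+^2}=\frac{\operatorname{arsinh}(\ell\sinh2\eta)}{2\ell}\,.
\end{equation}
This decreases from $\frac12\sinh2\eta$ to $\eta$ as $\ell$ runs from 0 to 1, so averaging proves Eq.~\eqref{eq:b1}. Denoting the average by $\mathrm E$, Eq.~\eqref{eq:box} gives
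\begin{equation}
2\av{\xi}\coth2\eta-Y=4\tau^2\,\mathrm E[y^2]\,.
\end{equation}
The inequalities $\mathrm E[y]^2\le\mathrm E[y^2]\le\mathrm E[y]$ then prove Eq.~\eqref{eq:b2}. All four bounds are sharp. Each is approached by a single rectangle or by a mixture of the two limiting ones.

For $\Delta^2<\frac13$, we can eliminate $\eta$ by using $\tau\le\Delta$ and $\sinh2\eta\ge2\Delta$. The outcome is a sum rule with no parameters:
\begin{equation}\label{eq:sum}
\frac{Y\Delta}{\sqrt{1+4\Delta^2}}\le\av{\xi}\le\frac{Y\Delta}{1-3\Delta^2}\,.
\end{equation}
The moments fitted in Ref.~\cite{CLRS} have $Y=0.283$ and $\Delta=0.285$. The product $Y\Delta=0.081$ reproduces the quoted $\av{\xi}=0.082(7)$ without using the logarithmic form.\footnote{For the ``CSM DB'' parameters of Ref.~\cite{CLRS}, Eq.~\eqref{eq:b1} requires $\av{1/x-1/\bar x}\simeq0.49$. The entry $3.271$ in the table of its preprint thus appears to be a misprint for $3.71$.}

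The recursion can also be compared with lQCD. In our sign convention, Ref.~\cite{LPC26} finds
\begin{align}
a_1&=0.052(3)\,,&a_2&=0.113(19)\,,\nonumber\\
a_3&=0.004(9)\,,&a_4&=0.033(21)\,,\label{eq:lat}\\
a_5&=0.005(3)\,,&a_6&=0.013(22)\,,\nonumber
\end{align}
where $a_{1,2}$ come from local operators. From $a_1$ and the even moments, Eq.~\eqref{eq:rec} predicts $a_3=0.011(7)$ and $a_5=0.005(11)$, ignoring correlations. Both agree with Eq.~\eqref{eq:lat}, although the test is not yet stringent.

We now determine $\eta$ from the data as follows:
\begin{enumerate}
\item The odd moments are set to $\eta j_k$; the cubic term is restored later. This gives $\cF_{s,l}=\cE\pm2\eta\cO+\eta^2\cP$, with $\cE=eTe$, $\cO=eTj$ and $\cP=jTj$.
\item With $z=\cO/\cE$ and $w=\cP/\cE$, Eq.~\eqref{eq:R} becomes
\begin{equation}\label{eq:eta}
\eta=\frac{\RK}{4|z|}\,\big|3-2\eta z+3\eta^2w\big|\,.
\end{equation}
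We take its small positive root.
\item We first work at the reference point $a_2=7/60$ (that is, $\av{\xi^2}=0.24$), with no higher even moments. Then $j_1=7/15$, $j_3=1/5$, and
\begin{align}
\cE&=T_{00}+\tfrac{7}{30}T_{02}+\tfrac{49}{3600}T_{22}\,,\nonumber\\
\cO&=\tfrac{7}{15}T_{01}+\tfrac{49}{900}T_{12}+\tfrac15T_{03}+\tfrac{7}{300}T_{23}\,,\label{eq:ref}\\
\cP&=\tfrac{49}{225}T_{11}+\tfrac{14}{75}T_{13}+\tfrac1{25}T_{33}\,.\nonumber
\end{align}
\item The result is moved to the even moments of Eq.~\eqref{eq:lat}. No odd lattice moment is used.
\end{enumerate}

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{l||c|c|c|c}
\hline
&$z$&$w$&$\eta$&$\eta Y$\\\hline
LO, as in Ref.~\cite{CLRS}&0.517&0.267&0.282&0.0788\\\hline
LO&0.597&0.356&0.244&0.0683\\
NLO&$0.740+0.050i$&$0.559+0.043i$&0.196&0.0550\\
NNLO&$0.901+0.121i$&$0.845+0.131i$&0.160&0.0449\\\hline
NNLO, $\mu_R^2=s$&$0.788+0.112i$&$0.658+0.136i$&0.183&0.0513\\
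NNLO, $\mu_R^2=\zeta_2^2/2$&$1.003+0.096i$&$1.013+0.069i$&0.145&0.0405\\
NNLO, spacelike&0.824&0.741&0.177&0.0495\\\hline
\end{tabular}
\caption{Solutions of Eq.~\eqref{eq:eta} for $\RK=0.21$ at the reference point, where $Y=0.28$. The last column is $\av{\xi}$ to first order in $\eta$.}
\label{tab:orders}
\end{table}

Table~\ref{tab:orders} shows the solutions at the reference point. Its first row follows the prescription of Ref.~\cite{CLRS}: one-loop evolution to $\mu^2=s$ with $\Lambda_{\rm QCD}=0.234$ GeV and $n_f=4$. This multiplies $a_{1,2,3}$ by $0.880$, $0.819$ and $0.778$, and recovers the published value within its error. Each higher order lowers the skewness, as those authors expected. The timelike continuation alone lowers it by $9\%$. Across the BESIII window, $|z|$ changes only from $0.914$ to $0.906$, so one value of $s$ suffices.

To estimate the perturbative error, we vary the renormalization scale $\mu_R$ at fixed factorization scale. With $\lambda=\ln(\mu_R^2/\zeta_2^2)$, the coefficients of $X=\cE,\cO,\cP$ become
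\begin{align}
X^{(1)}&\to X^{(1)}+\tfrac94\lambda X^{(0)}\,,\\
X^{(2)}&\to X^{(2)}+\tfrac92\lambda X^{(1)}+\big(\tfrac{81}{16}\lambda^2+4\lambda\big)X^{(0)}\,.\nonumber
\end{align}
The coupling is $\hat\alpha=0.069$ at $\mu_R^2=s$ and $0.116$ at $\mu_R^2=\zeta_2^2/2$. The result moves by $+14\%$ and $-10\%$, and we assign $\pm14\%$. The ranges of Ref.~\cite{ChenK} quoted above, in which both scales vary, also span $14\%$. Expanding $\ln|z|$ strictly in $\hat\alpha$ gives $|z|=0.597\,e^{0.268+0.122}=0.882$, a $3\%$ change. A more cautious estimate would be the full NLO-to-NNLO shift, $0.010$.

The dependence on the shape follows from Eq.~\eqref{eq:rec}. With $t_k=\sum_me_mT_{mk}$, one has for even $n\ge2$
\begin{equation}\label{eq:der}
\frac{\partial\ln|z|}{\partial a_n}={\rm Re}\bigg[\frac{(Tj)_n+\kappa_n(t_{n+1}-t_{n-1})}{\cO}-\frac{2t_n}{\cE}\bigg].
\end{equation}
For $n=2$ this equals $2.68-2.98=-0.30$. The case $n=4$ involves $t_5$, which lies beyond Table~\ref{tab:T}, so we write $t_5-t_4=\vartheta\,(t_4-t_3)$. The derivative is then
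\begin{equation}
2.07+0.76(1+\vartheta)-4.02=-1.19+0.76\,\vartheta\,.
\end{equation}
The known steps $|t_{k+1}-t_k|$ are $8.01$, $6.63$, $5.71$ and $5.19$, from which we estimate $\vartheta=0.9(3)$. In both cases the two terms of Eq.~\eqref{eq:der} nearly cancel. This is why $\eta$ depends little on the profile.

Equation~\eqref{eq:eta} fixes $\eta|z|$ almost independently of $w$. Including the variation of $Y$, we find near the reference point
\begin{align}
\eta Y=0.0449\,\big[1&+4.5\,(\RK-0.21)-3.4\,(a_2-\tfrac7{60})\nonumber\\
&+(1.19-0.76\,\vartheta)\,a_4\big]\,.\label{eq:master}
\end{align}
With Eq.~\eqref{eq:lat}, the bracket equals $1.029$. The cubic term in Eq.~\eqref{eq:xi} adds $1.8\%$. Its effect on $\cO$, evaluated at the reference point, is below $0.4\%$ and is dropped. Our final result is
\begin{equation}\label{eq:final}
\av{\xi}_{\zeta_2}^K=0.047(2)_{\rm exp}(4)_{\rm shape}(7)_{\rm pert}=0.047(8)\,.
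\end{equation}
The shape error combines $6.4\%$ from $a_2$, $1.1\%$ from $a_4$, $0.8\%$ from $\vartheta$, and $3.5\%$ for the even moments with $n\ge6$. The last figure is an estimate. It allows $|a_6|\le0.035$ with a slope twice that of $a_4$.

The same solution has $\eta=0.163(25)$. The peak lies at $x^{\max}=(1-\tau)/2$, and Eq.~\eqref{eq:b1} fixes the splitting of the inverse moments:
\begin{equation}
x^{\max}=0.42(1)\,,\qquad\av{1/x-1/\bar x}=0.66(10)\,.
\end{equation}
The LO values were $0.37(1)$ and $1.14$~\cite{CLRS}. The effective mass ratio is $m_s/m_l=1.39(7)$, far below the ratio of current masses. For the logarithmic profile, it corresponds to $\rho_1/\rho_0=0.32(5)$. Table~\ref{tab:moms} compares Eq.~\eqref{eq:final} with other determinations. The excess over lQCD falls from $0.051$ to $0.016$, or from seven standard deviations to about two.

\begin{table}[t]
\centering
\begin{tabular}{l||c|c}
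\hline
&$\av{\xi}_{\zeta_2}^K$&$\av{\xi^2}_{\zeta_2}^K$\\\hline
This work (NNLO)&0.047(8)&0.239(7) (input)\\
LO extraction~\cite{CLRS}&0.082(7)&0.239(9)\\
lQCD 2026~\cite{LPC26}&0.031(2)&0.239(7)\\
lQCD 2022~\cite{LPC22}&0.065(31)&0.258(32)\\
lQCD 2019~\cite{RQCD}&0.032(2)&0.236(5)\\
Schwinger functions~\cite{Cui}&0.035(5)&0.24(1)\\
Functional QCD~\cite{fRG}&0.020(3)&0.253(12)\\\hline
\end{tabular}
\caption{Lowest moments of the kaon DA. The lattice entries are converted from Gegenbauer moments. The error of the LO extraction has no perturbative component.}
\label{tab:moms}
\end{table}

\medskip\noindent
\emph{Kaon electromagnetic form factors.--}
Two observations suggest that leading twist is not the whole amplitude at these energies. First, the odd moments of Eq.~\eqref{eq:lat} give $a_1+1.50\,a_3=0.058(14)$, about half the value in Eq.~\eqref{eq:general}. Second, our DA and Eq.~\eqref{eq:HSF} give $s|F_{K^+}|\approx0.43$ GeV$^2$. This is twice the LO result, but still below the $0.77$ GeV$^2$ measured at $s=17.4$ GeV$^2$~\cite{Seth}.

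The effect of omitted terms can be bounded from one side, under a further hypothesis. Suppose that the full amplitudes are
\begin{equation}
\cF_s=\int dx\,dx'\,K(x,x')\,\varphi(x)\varphi(x')\,,
\end{equation}
and the same expression with $\varphi(\bar x)\varphi(\bar x')$ for $\cF_l$. Let $K$ be otherwise arbitrary, but of constant phase. Suppose also that $G$ is nondecreasing and $G(u)/u$ nonincreasing, as for the logarithmic profile.

The ratio $\cM^2(\bar x)/\cM^2(x)$ lies between $e^{-4\eta}$ and $e^{4\eta}$, and hence so does $\varphi(x)/\varphi(\bar x)$. It follows that $e^{-8\eta}\le\cF_s/\cF_l\le e^{8\eta}$. Equation~\eqref{eq:R} then gives $e^{4\eta}\ge r$, where $r^2=(1+2\RK)/(1-\RK)$. With Eq.~\eqref{eq:b2},
\begin{equation}\label{eq:floor}
\av{\xi}\ge\frac Y2\tanh2\eta\ge\frac Y2\,\frac{r-1}{r+1}=0.020\,.
\end{equation}
This bound involves no expansion in $\alpha_s$ or in Gegenbauer polynomials. A constant phase is not established for the timelike QCD kernel, so the bound is conditional.

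The limit $\cF_s/\cF_l=e^{8\eta}$, equivalent to $z=2$ at small $\eta$, is reached by terms proportional to the squared endpoint slope of the DA. Soft overlap contributions have this form~\cite{BKM}. If such a term supplied the missing $44\%$ of $|F_{K^+}|$, in phase with the hard term, $|z|$ would rise to about $1.4$. The extraction would then give $\av{\xi}\approx0.03$, the lattice value. This is only an illustration, since neither the size nor the phase of the soft term has been computed. A flavor-symmetric correction would instead raise $\av{\xi}$.

\medskip\noindent
\emph{Summary and scope.--}
We have extracted the skewness of the kaon DA from $\RK$ at NNLO and at timelike momenta, obtaining $\av{\xi}=0.047(8)$ at 2 GeV. The extraction applies to DAs that are arbitrary functions of the valence invariant mass. For this class, Eq.~\eqref{eq:rec} determines the odd moments from the even ones and one parameter. For single-peaked profiles, Eqs.~\eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:sum} are exact. These relations show that, within the class, the large value found in Ref.~\cite{CLRS} came from the LO kernel and not from the logarithmic profile. Higher orders remove about $70\%$ of its discrepancy with lQCD.

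Three limitations remain. The invariant-mass form is an assumption, which better lattice values of $a_3$ and $a_4$ would test. The kernel beyond the fourth Gegenbauer order is estimated, with an effect of a few percent. Power corrections are not included in the error, and may well account for the remaining difference from lQCD. A spacelike measurement of $\RK$, or timelike data at larger $s$, would help to isolate them.

\end{document}
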